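\documentclass[reqno,oneside]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[textwidth=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leps}{\lvert\log\eps\rvert}
\newcommand{\logr}{\lvert\log r\rvert}
\newcommand{\di}{\mathrm{d}}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\jump}{\mathcal{J}}
\newcommand{\balls}{\mathcal{B}}
\newcommand{\asm}{\mathcal{AS}^{(m)}(S)}
\newcommand{\lsm}{\mathcal{LS}^{(m)}(S)}
\newcommand{\renm}{\mathcal{W}^{(m)}}
\newcommand{\gl}{GL_\eps}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
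\newtheorem{remark}{Remark}

\begin{document}

\title[Fractional vortices on closed surfaces]{A short proof of the $\Gamma$-convergence theorem for fractional vortices on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badal and Cicalese determined the variational limit of a Ginzburg-Landau functional with a perimeter term on a closed surface, whose low-energy states have vortices of degree $\pm\frac1m$ joined by line defects. We give a short, self-contained proof of their theorem. Taking the $m$-th power of a vector field in the $m$-th tensor power of the tangent bundle reduces compactness to one global inequality. Isothermal coordinates then allow us to compute the core energy on discs of fixed radius. We also show that the lower bound requires a condition on the vorticities, which is implicit in the original proof but missing from its statement.
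\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Some ordered films, such as lipid bilayers in a ripple phase, carry a tangent direction that is determined only up to a finite group of rotations. A vector field describing this direction may turn by a fraction of a full angle around a point, and it must then jump along a curve that ends there. In the plane, the energy of such configurations was analysed by Goldman, Merlet and Millot \cite{GMM} and, for a lattice model, by Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP}. On a closed surface, fields without jumps were studied by Ignat and Jerrard \cite{IJ}, and a discrete counterpart by Canevari and Segatti \cite{CS}.

This paper is about the theorem of Badal and Cicalese \cite{BC}, which joins these two lines of work. Let $(S,g)$ be a smooth, closed, oriented surface and $m\geq1$ an integer. For tangent fields $u$ that jump only by rotations through multiples of $\frac{2\pi}{m}$, consider
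\begin{equation}\label{def_gl}
 \gl(u):=E_\eps(u,S)+\haus^1_g(\jump_u),\qquad
 E_\eps(u,O):=\int_O\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)\vol ,
\end{equation}
where $\jump_u$ is the jump set. A vortex of degree $\pm\frac1m$ costs about $\frac{\pi}{m^2}\leps$, so the bound $\gl(u_\eps)\leq\frac Nm\pi\leps+C$ leaves room for $mN$ of them. The theorem says that if all of them survive as $\eps\to0$, then the fields converge up to a subsequence. The finite part of the energy is then described by a renormalized Dirichlet energy, the length of the limiting jump set, and a constant $\gamma_m$ for each vortex. The precise statement is Theorem \ref{thm:main}. Its lower bound carries a hypothesis that is omitted in the theorem as printed in \cite{BC}; Remark \ref{rem:hyp} shows that the bound is false without it.

The proof in \cite{BC} meets three obstacles. We explain how each of them is avoided here.

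The first concerns the power map, which removes the jumps by multiplying angles by $m$. As a map from $TS$ to itself it depends on a local frame and produces error terms. In \cite{BC} these are controlled by harmonic frames and by a ball construction in open subsets, and the local results are then patched together. We let the power map take values in the line bundle $TS^{\otimes m}$. It is then globally defined, and the planar identities of \cite{GMM} hold with no error terms (Lemma \ref{lem:power}). This description of $m$-fold symmetric directions is well known in physics \cite{PL} and in geometry processing \cite{KCPS}.

The second is the compactness of the fields, obtained in \cite{BC} from local lower bounds, $\eps$-dependent vortex centers and estimates on dyadic annuli. We grow balls once, on the whole surface. All the required bounds follow from the resulting inequality \eqref{master}. The ball construction is due to Sandier \cite{Sa} and Jerrard \cite{Je}, and the accompanying vorticity estimate to Jerrard and Soner \cite{JS}; see \cite{IJ} for surfaces. The appendix proves the version we need, following the growth scheme of \cite{Sa,SS}. Deducing $L^p$ bounds from the energy outside small balls goes back to Struwe \cite{St}; sharper planar estimates are in \cite{ST,MRV}.

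The third is the core energy. In normal coordinates the metric causes an error proportional to $\leps$. For this reason \cite{BC}, following \cite{IJ}, uses cores that shrink with $\eps$, combined with a rigidity dichotomy on annuli in the manner of \cite{AP}. We use isothermal coordinates, a familiar tool for vortices on surfaces (see e.g.\ \cite{ChS}). The conformal factor then enters only the potential, where it is absorbed by a slight change of $\eps$. The radius can stay fixed, and the lower bound follows by gluing the fields to their limit across one circle. For the upper bound, Sard's theorem provides the $m$-th root of an almost optimal core.

The outside tools are the basic calculus and the compactness theorem in $SBV$, the existence of isothermal coordinates, and textbook analysis. From Ginzburg-Landau theory we quote only the finiteness of the classical core constant, to know that $\gamma_m$ is a real number.

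\section{Preliminaries}

We write $B_r(x)$ for geodesic balls, $D_r\subset\cc$ for the Euclidean disc of radius $r$ about $0$, and $\theta$ for the polar angle. The parameter $\eps\in(0,1)$ runs through a sequence tending to $0$, and subsequences are not relabeled. Constants $C$ do not depend on $\eps$, and $o_r(1)$ denotes a quantity that vanishes as $r\to0$, uniformly for small $\eps$.

\subsection{Tangent vector fields of bounded variation}

The rotation $i$ by $\frac\pi2$ makes $TS$ a Hermitian line bundle. Let $L:=TS^{\otimes m}$ be its $m$-th tensor power over $\cc$, with the induced metric and connection. A smooth local unit field $\tau$ satisfies $\nabla\tau=iA\tau$ for a real $1$-form $A$ with $\di A=-\kappa\vol$, where $\kappa$ is the Gauss curvature. For complex functions $z$ and $w$ we have
\begin{equation}\label{frames}
 \nabla(z\tau)=(\di z+iAz)\tau,\qquad
 \nabla(w\tau^{\otimes m})=(\di w+imAw)\tau^{\otimes m}.
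\end{equation}

A section is of class $SBV$ or $W^{1,p}$ if its coefficient is of that class in every chart. The approximate gradient is given by \eqref{frames}. The jump set $\jump_u$, the traces $u^\pm$ and the jump part $D^ju$ of the derivative are those of the coefficient, transported to $S$. This agrees with the intrinsic definitions in \cite{BC}, since the connection contributes only a smooth term of order zero. The space $SBV^p$ consists of those $u\in SBV$ with $\nabla u\in L^p$ and $\haus^1_g(\jump_u)<\infty$. Weak convergence in $SBV^p$ means that the approximate gradients converge weakly in $L^p$ and the jump parts weakly* as measures.

We use two groups of standard facts from \cite[Chapters 3 and 4]{AFP}.
\begin{enumerate}[label=(S\arabic*)]
\item If $z\in SBV$ and $\Psi$ is Lipschitz, then $\Psi(z)\in SBV$. Up to an $\haus^1$-null set it jumps only on $\jump_z$, with traces $\Psi(z^\pm)$. The usual chain rule holds a.e.\ where $z$ takes values in an open set on which $\Psi$ is $C^1$, and approximate gradients vanish a.e.\ on level sets. Multiplying a bounded $SBV$ map by a bounded $W^{1,1}$ map gives an $SBV$ map with no new jumps. Pasting bounded $SBV$ maps along a smooth curve of finite length gives an $SBV$ map whose new jumps lie on that curve.
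\item (Ambrosio's theorem.) Let $p>1$ and $\|u_h\|_{L^\infty}+\|\nabla u_h\|_{L^p}+\haus^1_g(\jump_{u_h})\leq C$. Then a subsequence converges in $L^1$ and weakly in $SBV^p$ to some $u$, and $\haus^1_g(\jump_u)\leq\liminf_h\haus^1_g(\jump_{u_h})$.
\end{enumerate}
Statement (S2) is \cite[Theorems 4.7 and 4.8]{AFP}, applied in finitely many isothermal charts. The Euclidean lower semicontinuity holds on every open set, hence also with continuous nonnegative weights, and so it passes to $\haus^1_g$.

\subsection{Vorticity}

For a section $u$ of $TS$ or $L$, the pre-jacobian is the $1$-form $j(u):=\langle\nabla u,iu\rangle$. Splitting $\nabla u$ along $u$ and $iu$ gives
\begin{equation}\label{polar}
 |\nabla u|^2=\big|\di|u|\big|^2+|u|^{-2}|j(u)|^2\qquad\text{a.e.\ on }\{u\neq0\}.
\end{equation}
If $u$ and $v$ are sections of $TS$ and $L$ with integrable pre-jacobians, their vorticities are the distributions
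\[
 \omega(u):=\frac1{2\pi}\big(\di j(u)+\kappa\vol\big),\qquad
 \omega(v):=\frac1{2\pi}\big(\di j(v)+m\kappa\vol\big).
\]
The factor $\frac1{2\pi}$, left implicit in \cite{BC}, gives $\langle\omega(u),1\rangle=\chi(S)$ by the Gauss-Bonnet theorem. We measure vorticities in the flat norm
\[
 \|T\|_\flat:=\sup\{\langle T,\varphi\rangle:\|\varphi\|_{L^\infty}+\|\di\varphi\|_{L^\infty}\leq1\}.
\]
Convergence in this norm implies the weak $W^{-1,\infty}$ convergence used in \cite{BC}. Note that $\|\di\beta\|_\flat\leq\|\beta\|_{L^1}$ for every $1$-form $\beta$.

Define $P\colon TS\to L$ by $P(u):=|u|^{1-m}u^{\otimes m}$ and $P\colon\cc\to\cc$ by $P(z):=|z|^{1-m}z^m$, with $P(0):=0$. Thus $P(z\tau)=P(z)\tau^{\otimes m}$. The jump condition $(u^+)^m=(u^-)^m$ of \cite{BC} reads
\begin{equation}\label{jumpcond}
 P(u^+)=P(u^-)\qquad\haus^1_g\text{-a.e.\ on }\jump_u .
\end{equation}

\begin{lemma}[Power map]\label{lem:power}
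Let $u\in SBV(TS)$ and $v:=P(u)$. Then \eqref{jumpcond} holds if and only if $v\in W^{1,1}(L)$. Moreover, almost everywhere,
\begin{equation}\label{power}
 |v|=|u|,\qquad j(v)=m\,j(u),\qquad
 m^2|\nabla u|^2=|\nabla v|^2+(m^2-1)\big|\di|v|\big|^2 .
\end{equation}
In particular $|\nabla u|\leq|\nabla v|\leq m|\nabla u|$, and $\omega(v)=m\,\omega(u)$ if $j(u)\in L^1$.
\end{lemma}

\begin{proof}
On $\cc$ the map $P$ is positively $1$-homogeneous and smooth away from $0$, hence Lipschitz. By (S1), $v\in SBV$, and its jump part vanishes exactly when \eqref{jumpcond} holds. All gradients vanish a.e.\ on $\{u=0\}$. Elsewhere write $u=z\tau$ and $w=P(z)$. Since $P(\rho e^{it})=\rho e^{imt}$, the chain rule gives $\langle\di w,iw\rangle=m\langle\di z,iz\rangle$. By \eqref{frames},
\[
 j(v)=\langle\di w,iw\rangle+m|w|^2A=m\big(\langle\di z,iz\rangle+|z|^2A\big)=m\,j(u).
\]
The remaining claims follow from \eqref{polar}.
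\end{proof}

\subsection{Isothermal coordinates}\label{sec:iso}

Every point of $S$ is the origin of an oriented chart in which $g=e^{2f}|\di x|^2$ with $f$ smooth \cite{Ch}. After a dilation $f(0)=0$, so $|f(x)|\leq c|x|$ on a closed disc $\bar D_R$. We identify this disc with its image in $S$ and fix a smooth unit field $\tau$ on it. In such a chart we always write
\[
 u=z\tau,\qquad w=P(z),
\]
and gradients of $z$ and $w$ are Euclidean. Let $u$ be bounded. The Dirichlet integral is conformally invariant, so \eqref{frames} gives
\begin{equation}\label{conformal}
 |\nabla u|^2\vol=(|\nabla z|^2+h)\,\di x,\qquad|h|\leq C(1+|\nabla z|),
\end{equation}
where $C$ depends on $\|u\|_{L^\infty}$. By \eqref{power} in the flat case, the Euclidean Ginzburg-Landau energy of $z$ on a set $O$ equals
\[
 F_\eps(w,O):=\frac1{2m^2}\int_O\Big(|\nabla w|^2+(m^2-1)\big|\nabla|w|\big|^2+\frac{m^2}{2\eps^2}(1-|w|^2)^2\Big)\di x .
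\]
The potential in $E_\eps$ carries the weight $e^{2f}$, which lies between $e^{-2cr}$ and $e^{2cr}$ on $D_r$. Therefore, for $r\leq R$,
\begin{equation}\label{compare}
 F_{\eps e^{cr}}(w,D_r)-C\int_{D_r}(1+|\nabla w|)\,\di x
 \leq E_\eps(u,D_r)\leq
 F_{\eps e^{-cr}}(w,D_r)+C\int_{D_r}(1+|\nabla w|)\,\di x .
\end{equation}
We also record that, for $d\in\zz$ and real $\psi\in W^{1,2}(D_t\setminus\bar D_s)$,
\begin{equation}\label{annulus}
 \frac12\int_{D_t\setminus D_s}\big|\nabla e^{i(d\theta+\psi)}\big|^2\di x
 =\pi d^2\log\frac ts+\frac12\int_{D_t\setminus D_s}|\nabla\psi|^2\,\di x .
\end{equation}
The mixed term vanishes because $\partial_\theta\psi$ has mean zero on almost every circle.

Given distinct points $x_1,\dots,x_K$, we fix disjoint charts as above centered at them. We denote by $S_r$ the complement of the balls $\bar B_r(x_k)$, and by $S'_r$ the complement of the $K$ coordinate discs $\bar D_r$.

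\begin{lemma}[Unit fields near a vortex]\label{lem:unit}
Let $u\in SBV(TS)$ satisfy \eqref{jumpcond} and $|u|=1$. Assume that $\omega(u)=\sum_k\frac{d_k}m\delta_{x_k}$ with $d_k\in\zz$, and that $\nabla u\in L^2_\loc(S\setminus\{x_1,\dots,x_K\})$. Then in the chart at $x_k$
\[
 w=e^{i(d_k\theta+\phi_k)},\qquad\phi_k\in W^{1,1}(D_R),
\]
with $\nabla\phi_k$ square integrable away from $0$. The limit
\[
 \lim_{r\to0}\Big(\frac12\int_{S_r}|\nabla u|^2\vol-\frac{\pi}{m^2}\sum_kd_k^2\,\logr\Big)
\]
exists in $(-\infty,\infty]$ and is unchanged if $S_r$ is replaced by $S'_r$. It is finite if and only if every $\phi_k$ belongs to $W^{1,2}(D_R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:power}, $w\in W^{1,1}(D_R)$ and $\langle\di w,iw\rangle=m(j(u)-A)$. The exterior derivative of this form is $2\pi d_k\delta_0$. Hence $\langle\di w,iw\rangle-d_k\,\di\theta$ is a closed integrable form on a disc, and it equals $\di\phi_k$ for some $\phi_k\in W^{1,1}$. The unit map $we^{-i(d_k\theta+\phi_k)}$ has zero pre-jacobian, so it is constant by \eqref{polar}. We absorb this constant into $\phi_k$.

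Here $|\nabla z|=\frac1m|\nabla w|$, and $h$ in \eqref{conformal} is integrable. So \eqref{annulus} proves the assertions about the limit for $S'_r$. They carry over to $S_r$ because $D_{r(1-Cr)}\subset B_r(x_k)\subset D_{r(1+Cr)}$ for small $r$.
\end{proof}

\section{Statement of the main result}

We keep the notation of \cite{BC}. The admissible fields form the set
\[
 \asm:=\{u\in SBV^2(TS):\eqref{jumpcond}\text{ holds}\}.
\]
Let $\tilde X^{(m)}$ be the set of measures $\mu=\sum_{k=1}^K\frac{d_k}m\delta_{x_k}$ with $K\geq0$, distinct points $x_k$, nonzero integers $d_k$, and $\mu(S)=\chi(S)$. We write $|\mu|:=\frac1m\sum_k|d_k|$. The subset on which all $|d_k|=1$ is denoted by $X^{(m)}$.

The set $\lsm$ of limit fields consists of the unit fields $u$ that belong to $SBV^p(TS)$ for all $p\in[1,2)$, satisfy \eqref{jumpcond}, and have $\omega(u)\in X^{(m)}$ and $\nabla u\in L^2_\loc(S\setminus\spt\omega(u))$. By Lemma \ref{lem:unit}, each of them has a renormalized energy
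\[
 \renm(u):=\lim_{r\to0}\Big(\frac12\int_{S_r}|\nabla u|^2\vol-\frac{|\omega(u)|}m\pi\logr\Big)\in(-\infty,\infty].
\]

To define the core energy, put
\[
 I(t):=\inf\big\{F_1(w,D_t):w\in W^{1,2}(D_t;\cc),\ w=e^{i\theta}\text{ on }\partial D_t\big\}-\frac\pi{m^2}\log t .
\]
Extending competitors by $e^{i\theta}$ shows that $I$ is nonincreasing. We set $\gamma_m:=\lim_{t\to\infty}I(t)=\inf I$. Comparing integrands gives $\gamma_m\geq\gamma_1/m^2$, and $\gamma_1$ is the finite constant of \cite{BBH}. By scaling and rotation,
\begin{equation}\label{core}
 F_\eps(w,D_r)\geq\frac\pi{m^2}\log\frac r\eps+\gamma_m
 \qquad\text{if }w\in W^{1,2}(D_r),\quad w=\lambda e^{i\theta}\text{ on }\partial D_r,\quad\lambda\in\mathbb S^1 .
\end{equation}

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
The functionals \eqref{def_gl} have the following properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{Compactness.} Let $N\geq0$ with $mN\in\zz$, and let $(u_\eps)\subset\asm$ be bounded in $L^\infty$ with
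\begin{equation}\label{bound}
 \gl(u_\eps)\leq\frac Nm\pi\leps+C .
\end{equation}
Along a subsequence, $\omega(u_\eps)\to\mu$ in the flat norm, where $\mu\in\tilde X^{(m)}$ and $|\mu|\leq N$. If $|\mu|=N$, there is $u\in\lsm$ with $\omega(u)=\mu$ such that a further subsequence converges to $u$ in $L^1$, weakly in $SBV^2_\loc(S\setminus\spt\mu;TS)$, and weakly in $SBV^p(TS)$ for every $p\in[1,2)$.

\item \emph{$\Gamma$-liminf.} Let $(u_\eps)\subset\asm$ converge in $L^1$ to $u\in\lsm$. Assume that $\omega(u_\eps)\to\omega(u)$ as distributions or, more generally, that
\begin{equation}\label{hyp}
 |\mu|\geq|\omega(u)|\quad\text{for every flat limit point }\mu\in\tilde X^{(m)}\text{ of }(\omega(u_\eps)).
\end{equation}
Then
\begin{equation}\label{liminf}
 \liminf_{\eps\to0}\Big(\gl(u_\eps)-\frac{|\omega(u)|}m\pi\leps\Big)
 \geq\renm(u)+\haus^1_g(\jump_u)+m|\omega(u)|\gamma_m .
\end{equation}

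\item \emph{$\Gamma$-limsup.} For every $u\in\lsm$ there is $(u_\eps)\subset\asm$ such that $u_\eps\to u$ in $L^1$, $\omega(u_\eps)\to\omega(u)$ in the flat norm, and
\begin{equation}\label{limsup}
 \limsup_{\eps\to0}\Big(\gl(u_\eps)-\frac{|\omega(u)|}m\pi\leps\Big)
 \leq\renm(u)+\haus^1_g(\jump_u)+m|\omega(u)|\gamma_m .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:hyp}
In the main theorem of \cite{BC}, part (ii) assumes only convergence in $L^1$. The introduction of that paper, however, announces the lower bound in the setting of the second half of (i), and the proof there takes the limit of $\omega(u_\eps)$ to be $\omega(u)$. Condition \eqref{hyp} covers that setting. It is also automatic when $|\omega(u)|=|\chi(S)|$, because $|\mu|\geq|\mu(S)|$.

The condition cannot be dropped. Let $S$ be a flat torus, so that vector fields are complex functions. Take points $y\neq y'$ in a Euclidean disc of $S$, and a cut-off function $\zeta$ supported in the disc and equal to $1$ near the segment $[y,y']$. The function
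\[
 \vartheta(x):=\zeta(x)\Arg\frac{x-y}{x-y'}
\]
is bounded, is smooth off the segment, and jumps by $2\pi$ across it. Thus $u:=e^{i\vartheta/m}\in\lsm$ and $\omega(u)=\frac1m(\delta_y-\delta_{y'})$. Mollify $\vartheta$ at a scale that tends to $0$ so slowly that $\int_S|\nabla\vartheta_\eps|^2=o(\leps)$. The smooth unit fields $u_\eps:=e^{i\vartheta_\eps/m}$ converge to $u$ in $L^1$, and $\gl(u_\eps)=o(\leps)$. The left-hand side of \eqref{liminf} is then $-\infty$, while the right-hand side is not.
\end{remark}

\section{Proof of \texorpdfstring{$\Gamma$}{Gamma}-convergence}

\subsection{Compactness}

For a smooth section $v$ of $L$, put $\rho:=|v|$, and $\alpha:=\rho^{-2}j(v)$ where $\rho>0$. We split the energy into two parts by setting
\begin{equation}\label{split}
 a:=\frac12\rho^2|\alpha|^2\,\mathbf 1_{\{\rho>1/2\}}+\frac{(1-\rho^2)^2}{8\eps^2},
 \qquad M:=E_\eps(v,S)-\int_Sa\vol .
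\end{equation}
By \eqref{polar}, $a$ is bounded pointwise by the energy density. The part $a$ pays for the winding of $v$, while $M$ controls the size of the set where $\rho$ is small. The following result is proved in Appendix \ref{sec:balls}.

\begin{theorem}[Ball construction]\label{thm:balls}
There are $r_0\in(0,1)$ and $C_0,C\geq1$, depending only on $S$ and $m$, with the following property. Let $v$ be a smooth section of $L$ with $\sigma:=C_0\eps(1+M)\leq r_0$. For each $r\in[\sigma,r_0]$ there is a finite family $\balls_r$ of disjoint closed geodesic balls $B$, with centers $x_B$, degrees $d_B\in\zz$ and radii adding up to $r$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $r\leq r'$, every ball of $\balls_r$ lies in a ball of $\balls_{r'}$, and $d_{B'}=\sum_{B\in\balls_r,\,B\subset B'}d_B$ for all $B'\in\balls_{r'}$;
\item $\int_Ba\vol\geq\pi|d_B|\big(\log\frac r\sigma-C\big)$ for all $B\in\balls_r$;
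\item $\big\|\omega(v)-\sum_{B\in\balls_r}d_B\delta_{x_B}\big\|_\flat\leq Cr\,E_\eps(v,S)$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Compactness for sections of $L$]\label{prop:comp}
Let $n\geq0$ be an integer, and let $(v_\eps)\subset W^{1,2}(L)$ satisfy $E_\eps(v_\eps,S)\leq\pi n\leps+C$. Along a subsequence, $\omega(v_\eps)$ converges in the flat norm to $\nu=\sum_kd_k\delta_{x_k}$, with distinct points $x_k$, nonzero integers $d_k$ and $\sum_k|d_k|\leq n$. If $\sum_k|d_k|=n$, then along this subsequence
\begin{align}
 E_\eps(v_\eps,S)&\geq\pi n\leps-C,\label{est_low}\\
 \limsup_{\eps\to0}E_\eps(v_\eps,S_r)&\leq\pi n\logr+C&&\text{for small $r$, with $C$ independent of $r$},\label{est_out}\\
 \sup_\eps\|\nabla v_\eps\|_{L^p}&<\infty&&\text{for all }p\in[1,2).\label{est_p}
\end{align}
\end{proposition}

\begin{proof}
Smooth sections are dense in $W^{1,2}(L)$, which embeds in $L^4$. So we may assume that $v_\eps$ is smooth, after changing its gradient in $L^2$, and its energy density and pre-jacobian in $L^1$, by at most $\eps$. We apply Theorem \ref{thm:balls} to $v_\eps$ for small $\eps$. The corresponding quantities satisfy $M_\eps\leq C\leps$ and $\sigma_\eps\leq C\eps\leps$. By (a), the total degree $n_\eps(r):=\sum_{B\in\balls_r}|d_B|$ is nonincreasing in $r$.

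\emph{Step 1 (Vorticities):}
For $r_\eps:=\leps^{-2}$ we have $\log(r_\eps/\sigma_\eps)=(1-o(1))\leps$. Since $n_\eps(r_\eps)$ is an integer, (b) and the energy bound give $n_\eps(r_\eps)\leq n$ for small $\eps$. Repeating each center $|d_B|$ times, write
\[
 \sum_{B\in\balls_{r_\eps}}d_B\delta_{x_B}=\sum_{l=1}^{n'}s_l\delta_{y_l^\eps},
 \qquad n'=n_\eps(r_\eps)\leq n,\quad s_l=\pm1 .
\]
Along a subsequence, $n'$ and the signs $s_l$ are constant and $y_l^\eps\to y_l$. By (c), $\omega(v_\eps)\to\nu:=\sum_ls_l\delta_{y_l}$.

\emph{Step 2 (The main inequality):}
Suppose that $\nu$ has total variation $n$. Then $n'=n$, and $y_l\neq y_{l'}$ whenever $s_l\neq s_{l'}$. In particular every $y_l$ is one of the $x_k$. Fix $r_1\leq r_0$ such that points $y_l$ of opposite signs are more than $3r_1$ apart. For small $\eps$, no ball of $\balls_{r_1}$ contains points $y_l^\eps$ of both signs. By (a), $n_\eps(r_1)=n$, and so $n_\eps(r)\geq n$ for all $r\in[\sigma_\eps,r_1]$.

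Let $U_{\eps,r}$ be the union of the balls of $\balls_r$ with nonzero degree. From (b) and $a\geq0$ we get $\int_{U_{\eps,r}}a\vol\geq\pi n(\log\frac r{\sigma_\eps}-C)$. Hence, for $r\in[\sigma_\eps,r_1]$,
\begin{equation}\label{master}
 E_\eps(v_\eps,S)\geq\pi n\log\frac r\eps+\int_{S\setminus U_{\eps,r}}a\vol
 +M_\eps-\pi n\log(1+M_\eps)-C .
\end{equation}
The function $M\mapsto M-\pi n\log(1+M)$ is bounded below on $[0,\infty)$ and tends to infinity. So the choice $r=r_1$ proves \eqref{est_low} and, together with the energy bound, $M_\eps\leq C$. Returning to \eqref{master}, we obtain
\begin{equation}\label{outside}
 E_\eps(v_\eps,S\setminus U_{\eps,r})\leq\pi n\logr+C .
\end{equation}
For $r<\sigma_\eps$ set $U_{\eps,r}:=\emptyset$. Since now $\sigma_\eps\leq C\eps$, the energy bound shows that \eqref{outside} holds for all $r\in(0,r_1]$.

\emph{Step 3 (Gradient bounds):}
Fix $r\leq r_1$. For small $\eps$, each ball in $U_{\eps,r}$ contains some $y_l^\eps$, so $U_{\eps,r}\subset\bigcup_kB_{3r}(x_k)$. Thus \eqref{outside} implies \eqref{est_out}. Finally, $U_{\eps,r}$ has area at most $Cr^2$. By \eqref{outside} and Chebyshev's inequality,
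\[
 \haus^2_g\big(\{|\nabla v_\eps|>1/r\}\big)\leq Cr^2(1+\logr)\qquad\text{for all }r\in(0,r_1].
\]
Multiplying by $r^{-p-1}$ and integrating in $r$ gives \eqref{est_p}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $n:=mN$ and $v_\eps:=P(u_\eps)$. By Lemma \ref{lem:power}, $v_\eps\in W^{1,2}(L)$ and
\begin{equation}\label{transfer}
 E_\eps(v_\eps,S)+m^2\haus^1_g(\jump_{u_\eps})\leq m^2\gl(u_\eps)\leq\pi n\leps+C .
\end{equation}
Proposition \ref{prop:comp} gives $\omega(u_\eps)\to\mu:=\nu/m$ with $|\mu|\leq N$. Testing with the constant $1$ shows that $\mu\in\tilde X^{(m)}$.

Assume that $|\mu|=N$. By \eqref{transfer} and \eqref{est_low}, the lengths $\haus^1_g(\jump_{u_\eps})$ are bounded. By \eqref{est_out} and \eqref{est_p}, $|\nabla u_\eps|\leq|\nabla v_\eps|$ is bounded in $L^2_\loc(S\setminus\spt\mu)$ and in $L^p(S)$ for all $p<2$. So (S2) yields a subsequence that converges to a field $u$ in all the stated senses, and
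\begin{equation}\label{lsc_jump}
 \haus^1_g(\jump_u)\leq\liminf_{\eps\to0}\haus^1_g(\jump_{u_\eps})<\infty .
\end{equation}

It remains to identify the limit. The potential term forces $|u|=1$. Since $u_\eps\to u$ in $L^3$ and $\nabla u_\eps\weakto\nabla u$ in $L^{3/2}$, we have $j(u_\eps)\weakto j(u)$ in $L^1$, and therefore $\omega(u)=\mu$. Moreover $v_\eps\weakto P(u)$ in $W^{1,3/2}(L)$, so $u$ satisfies \eqref{jumpcond}. Finally, \eqref{power}, \eqref{est_out} and lower semicontinuity give
\[
 \frac12\int_{S_r}|\nabla u|^2\vol=\frac1{2m^2}\int_{S_r}|\nabla P(u)|^2\vol\leq\frac{\pi n}{m^2}\logr+C .
\]
By Lemma \ref{lem:unit}, this requires $\sum_kd_k^2\leq n=\sum_k|d_k|$. Hence all $|d_k|=1$ and $u\in\lsm$. The same estimate shows that $\renm(u)<\infty$.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-liminf}

Both remaining parts use the same cut-off of the phase. Given a real function $\phi\in W^{1,1}(D_{2r})$, let $c_r$ be its mean value. Choose $\zeta_r\in C_c^\infty(D_{2r};[0,1])$ with $\zeta_r=1$ on $D_r$ and $|\nabla\zeta_r|\leq2/r$. By Poincar\'e's inequality, with a universal constant $C$,
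\begin{equation}\label{cutoff}
 \psi_r:=\zeta_r(\phi-c_r)\qquad\text{satisfies}\qquad
 \|\nabla\psi_r\|_{L^q(D_{2r})}\leq C\|\nabla\phi\|_{L^q(D_{2r})}\quad\text{for }q=1,2 .
\end{equation}
Complex conjugation commutes with $P$ and preserves $F_\eps$ and jump sets. It therefore suffices to carry out the Euclidean constructions below for vortices with $d_k=1$.

\begin{lemma}[Lower bound in a core]\label{lem:core}
Let $\phi\in W^{1,2}(D_{2r})$ and $w=e^{i(\theta+\phi)}$. Suppose that $w_\eps\in W^{1,2}(D_r;\cc)$ converge to $w$ in $L^1(D_r)$ and that $\sup_\eps F_\eps(w_\eps,D_r\setminus D_{r/2})<\infty$. Then, with a universal constant $C$,
\[
 \liminf_{\eps\to0}\Big(F_\eps(w_\eps,D_r)-\frac\pi{m^2}\log\frac r\eps\Big)
 \geq\gamma_m-C\int_{D_{2r}}|\nabla\phi|^2\,\di x .
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Choice of a circle):}
Pass to a subsequence that realizes the lower limit and converges a.e. By Fubini's theorem and Fatou's lemma, there are $s\in(r/2,r)$ and a further subsequence such that the traces of $w_\eps$ on $\partial D_s$ converge a.e.\ to that of $w$, are bounded in $W^{1,2}(\partial D_s)$, and satisfy
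\[
 \sup_\eps\ \eps^{-2}\int_{\partial D_s}(1-|w_\eps|^2)^2\,\di\haus^1<\infty .
\]
By compact embedding, the traces converge uniformly. For small $\eps$, the principal logarithm $h_\eps:=\log(w_\eps/w)$ is thus defined on $\partial D_s$ and bounded in $W^{1,2}(\partial D_s)$. Moreover $\delta_\eps:=\eps+\|h_\eps\|_{L^\infty}\to0$.

\emph{Step 2 (Gluing):}
The unit map $w^*:=e^{i(\theta+c_r+\psi_r)}$ equals $w$ in $D_r$ and $e^{ic_r}e^{i\theta}$ on $\partial D_{2r}$. Define $\hat w_\eps:=w_\eps$ in $D_s$ and
\[
 \hat w_\eps(x):=w^*(x)\exp\Big[\Big(1-\frac{|x|-s}{\delta_\eps}\Big)_+h_\eps\Big(\frac{sx}{|x|}\Big)\Big]
 \qquad\text{in }D_{2r}\setminus D_s .
\]
The two traces on $\partial D_s$ agree. In the layer $\Lambda_\eps:=D_{s+\delta_\eps}\setminus D_s$, the modulus $|\hat w_\eps(x)|$ lies between $1$ and $|w_\eps(sx/|x|)|$, and
\[
 \big|\nabla|\hat w_\eps|\big|\leq|\nabla\hat w_\eps|\leq C\big(|\nabla w^*|+|h_\eps'(sx/|x|)|+1\big),
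\]
where $h_\eps'$ is the tangential derivative. By Step 1,
\[
 F_\eps(\hat w_\eps,\Lambda_\eps)\leq C\int_{\Lambda_\eps}|\nabla w^*|^2\,\di x+C\delta_\eps\to0 .
\]
Beyond the layer we have $\hat w_\eps=w^*$. We apply \eqref{core} to $\hat w_\eps$ in $D_{2r}$, and \eqref{annulus} to $w^*$ in $D_{2r}\setminus D_s$. This gives
\[
 \frac\pi{m^2}\log\frac{2r}\eps+\gamma_m
 \leq F_\eps(w_\eps,D_s)+\frac\pi{m^2}\log\frac{2r}s+\frac1{2m^2}\int_{D_{2r}}|\nabla\psi_r|^2\,\di x+o(1).
\]
On the remaining annulus, lower semicontinuity and \eqref{annulus} give $F_\eps(w_\eps,D_r\setminus D_s)\geq\frac\pi{m^2}\log\frac rs-o(1)$. We add the two estimates and use \eqref{cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Put $N:=|\omega(u)|$ and $n:=mN$.

\emph{Step 1 (Reduction):}
We may assume that the lower limit in \eqref{liminf} is a limit and is not $+\infty$, so that \eqref{bound} holds. The truncation $\hat u_\eps:=u_\eps/\max\{1,|u_\eps|\}$ is admissible, has no larger energy, and still converges to $u$. Furthermore,
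\[
 \|j(u_\eps)-j(\hat u_\eps)\|_{L^1}\leq\int_S(|u_\eps|^2-1)_+|\nabla u_\eps|\vol\leq C\eps\,\gl(u_\eps)\to0,
\]
so \eqref{hyp} is preserved. We may therefore assume that $|u_\eps|\leq1$.

By (i), a subsequence of the vorticities converges to some $\mu$ with $|\mu|\leq N$, and \eqref{hyp} gives $|\mu|=N$. Hence the whole proof of (i) applies, and its limit field is $u$. In particular $\renm(u)<\infty$, inequality \eqref{lsc_jump} holds, and $P(u_\eps)$ satisfies \eqref{est_out} and \eqref{est_p}.

\emph{Step 2 (Lower bound):}
Consider the chart at one of the $n$ vortices. Lemma \ref{lem:unit} gives $\phi_k\in W^{1,2}(D_R)$. By \eqref{est_out}, for small fixed $r$ we may apply Lemma \ref{lem:core} with $\eps e^{cr}$ in place of $\eps$. By \eqref{est_p} with $p=\frac32$ and H\"older's inequality, the error term in \eqref{compare} is at most $Cr^{2/3}$. Therefore
\[
 \liminf_{\eps\to0}\Big(E_\eps(u_\eps,D_r)-\frac\pi{m^2}\log\frac r\eps\Big)\geq\gamma_m-o_r(1).
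\]
We sum over the vortices, use lower semicontinuity on $S'_r$, and add \eqref{lsc_jump}. The left-hand side of \eqref{liminf} is then at least
\[
 \frac12\int_{S'_r}|\nabla u|^2\vol-\frac{\pi n}{m^2}\logr+\haus^1_g(\jump_u)+n\gamma_m-o_r(1).
\]
Letting $r\to0$ and using Lemma \ref{lem:unit} completes the proof.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-limsup}

We first construct an almost optimal core that has an $m$-th root with short jump set.

\begin{lemma}[Core profile]\label{lem:profile}
Let $\gamma>\gamma_m$. There are $T,C>0$ and a bounded map $Z\in SBV_\loc(\cc;\cc)$ such that $W:=P(Z)$ is smooth, $W=e^{i\theta}$ outside $D_T$, and for all $t\geq T$
\[
 F_1(W,D_t)\leq\frac\pi{m^2}\log t+\gamma,\qquad\haus^1(\jump_Z\cap D_t)\leq Ct .
\]
\end{lemma}

\begin{proof}
Choose $t_0$ with $I(t_0)<\gamma$ and put $T:=3t_0$. Extending a suitable competitor by $e^{i\theta}$, we obtain a map $W_0$ with $F_1(W_0,D_T)<\frac\pi{m^2}\log T+\gamma$. This strict inequality survives small perturbations in $W^{1,2}(D_T)$. So we may assume that $W_0$ is smooth and equals $e^{i\theta}$ outside $D_{2t_0}$.

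Take a real $\zeta\in C_c^\infty(D_T)$ with $\zeta=1$ near $\bar D_{2t_0}$. By Sard's theorem, $\im W_0$ has arbitrarily small regular values $\eta$. Set $W:=W_0-i\eta\zeta$. For small $\eta$ the energy bound holds at $t=T$, and hence for all $t\geq T$. Also, $0$ is a regular value of $\im W$. On $\bar D_{2t_0}$ this follows from the choice of $\eta$. Elsewhere it holds because $\im W$ is a $C^1$-small, compactly supported perturbation of $\sin\theta$.

Thus $\Gamma:=\{\im W=0\}$ is a smooth, properly embedded curve that agrees with the real axis outside $D_T$. In particular $\haus^1(\Gamma\cap D_t)\leq Ct$ for $t\geq T$. The principal root $\xi\mapsto|\xi|e^{i\Arg(\xi)/m}$ is Lipschitz on each of the half-planes $\{\pm\im\xi>0\}$. By (S1), the map $Z:=|W|e^{i\Arg(W)/m}$ belongs to $SBV_\loc$ and jumps only on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $n:=m|\omega(u)|$. Fix $\gamma>\gamma_m$ and take $T$, $Z$, $W$ from Lemma \ref{lem:profile}. The constants below may depend on $\gamma$.

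\emph{Step 1 (Construction):}
Let $r$ be small, put $\eps':=\eps e^{-2cr}$, and assume that $T\eps'<r$. In the chart at each vortex, write $u=z\tau$ and $P(z)=e^{i(\theta+\phi)}$ as in Lemma \ref{lem:unit}. With $c_r$ and $\psi_r$ from \eqref{cutoff}, replace $z$ by
\[
 z_{\eps,r}(x):=\begin{cases}
 e^{-i\psi_r(x)/m}\,z(x)&\text{in }D_{2r}\setminus D_r,\\
 e^{ic_r/m}\,Z(x/\eps')&\text{in }D_r .
 \end{cases}
\]
Leave $u$ unchanged on $S'_{2r}$, and call the resulting field $u_{\eps,r}$. The map $w_{\eps,r}:=P(z_{\eps,r})$ equals $e^{i(\theta+\phi-\psi_r)}$ in the annulus and $e^{ic_r}W(x/\eps')$ in $D_r$. Both expressions have trace $e^{i(\theta+c_r)}$ on $\partial D_r$, so $w_{\eps,r}\in W^{1,2}(D_{2r})$. By (S1) and Lemma \ref{lem:power}, $u_{\eps,r}\in\asm$. The new jumps lie on $\partial D_r$ and on $\eps'\jump_Z\cap D_r$, whence
\[
 \haus^1_g(\jump_{u_{\eps,r}})\leq\haus^1_g(\jump_u)+Cr .
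\]

\emph{Step 2 (Estimates):}
Since $|\nabla W(x)|\leq C/|x|$, estimate \eqref{cutoff} with $q=1$ gives
\[
 \int_{D_{2r}}(1+|\nabla w_{\eps,r}|)\,\di x\leq Cr+C\int_{D_{2r}}|\nabla\phi|\,\di x=o_r(1).
\]
The fields are uniformly bounded, so
\begin{equation}\label{close}
 \|u_{\eps,r}-u\|_{L^1}+\|j(u_{\eps,r})-j(u)\|_{L^1}=o_r(1).
\end{equation}
If $\renm(u)<\infty$, then $\phi\in W^{1,2}(D_R)$ at each vortex. We use \eqref{compare} on $D_{2r}$, Lemma \ref{lem:profile} on $D_r$, and \eqref{annulus} together with \eqref{cutoff} on the annulus. This yields
\[
 E_\eps(u_{\eps,r},D_{2r})\leq F_{\eps'}(w_{\eps,r},D_{2r})+o_r(1)
 \leq\frac\pi{m^2}\log\frac{2r}\eps+\gamma+o_r(1).
\]
Adding the energy of $u$ on $S'_{2r}$ and the length of the jump set, we find by Lemma \ref{lem:unit} that
\begin{equation}\label{upper}
 \gl(u_{\eps,r})-\frac{\pi n}{m^2}\leps\leq\renm(u)+\haus^1_g(\jump_u)+n\gamma+o_r(1).
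\end{equation}
If $\renm(u)=\infty$, then \eqref{upper} is trivial. In \eqref{close} and \eqref{upper} we let $\eps\to0$, then $r\to0$, then $\gamma\to\gamma_m$. A diagonal sequence has all the required properties.
\end{proof}

\appendix

\section{Proof of the ball construction}\label{sec:balls}

In this appendix, constants depend only on $S$ and $m$. We take $r_0$ so small that a closed geodesic ball of radius $s\leq r_0$ is an embedded disc, with area at most $Cs^2$ and perimeter at most $2\pi s+Cs^3$.

Two intersecting closed balls of radii $s$ and $s'$ lie in one ball of radius $s+s'$. Indeed, as its center we may take a point of a shortest geodesic between the two centers that is within $s'$ of the first and within $s$ of the second. Repeating this replacement turns any finite family of balls into a disjoint one with the same total radius. We call this operation \emph{merging}.

\begin{proof}[Proof of Theorem \ref{thm:balls}]
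By \eqref{polar} and \eqref{split},
\begin{equation}\label{M}
 M\geq\int_S\Big(\frac12|\di\rho|^2+\frac{(1-\rho^2)^2}{8\eps^2}\Big)\vol,\qquad
 M\geq\frac12\int_{\{\rho\leq1/2\}}|\nabla v|^2\vol .
\end{equation}
In particular, the set $\{\rho\leq\frac34\}$ has area at most $C\eps^2M$.

\emph{Step 1 (Degrees):}
Fix a smooth function $\Phi$ on $[0,\infty)$ with $\Phi(t)=1/t$ for $t\geq\frac14$, and put
\[
 \beta:=\Phi(\rho^2)\,j(v),\qquad\Omega:=\frac1{2\pi}\big(\di\beta+m\kappa\vol\big).
\]
Where $v=w\tau^{\otimes m}\neq0$, formula \eqref{frames} gives $\alpha=\di\arg w+mA$, so that $\di\alpha=-m\kappa\vol$. Since $\beta=\alpha$ on $\{\rho>\frac12\}$, the form $\Omega$ vanishes there. On $\{\rho\leq\frac12\}$, differentiating $j(v)=\langle\di w,iw\rangle+m\rho^2A$ shows that $|\Omega|\leq C(1+|\nabla v|^2)$. Moreover $|\beta-j(v)|\leq C|1-\rho^2|\,|\nabla v|$ everywhere. Hence
\begin{equation}\label{Omega}
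 \int_S|\Omega|\leq CM,\qquad\|\omega(v)-\Omega\|_\flat\leq C\eps\,E_\eps(v,S).
\end{equation}
For a ball $B$ of radius at most $r_0$ with $\rho>\frac12$ on $\partial B$, define
\begin{equation}\label{degree}
 d_B:=\int_B\Omega=\frac1{2\pi}\Big(\int_{\partial B}\alpha+m\int_B\kappa\vol\Big).
\end{equation}
In a frame on $B$, this is the winding number of $w$ along $\partial B$. So $d_B$ is an integer.

\emph{Step 2 (Initial balls):}
By the coarea formula and \eqref{M},
\[
 \int_{1/2}^{3/4}\haus^1_g(\{\rho=t\})\,\di t\leq C\int_S|1-\rho^2|\,|\di\rho|\vol\leq C\eps M .
\]
By Sard's theorem there is $t\in(\frac12,\frac34)$ for which $\{\rho=t\}$ is a finite union of closed curves of total length at most $C\eps M$. Cover each curve by a ball whose radius is its length, and merge these balls. In each component of $S$, the complement of the balls is connected and misses $\{\rho=t\}$. If $r_0$ is small, its area exceeds that of $\{\rho\leq\frac34\}$. Hence $\rho>t$ outside the balls.

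The degrees of these balls are therefore defined, and $\sum|d_B|\leq CM$ by \eqref{Omega}. Increase the radius of each ball $B$ by $\eps|d_B|$. The total radius is still at most $C\eps M$, which is less than $\sigma$ if $C_0$ is large. Add one arbitrary ball to make the total radius exactly $\sigma$, and merge again. This defines $\balls_\sigma$. Each of its balls with nonzero degree has radius at least $\eps$.

\emph{Step 3 (Growth):}
Keeping the centers fixed, multiply all radii by a common increasing factor until two balls touch. Then merge, and continue in the same way. Every merging lowers the number of balls, so there are finitely many. Let $\balls_r$ be the family when the total radius is $r$, taken after any merging at that moment.

Since $\Omega$ vanishes outside the balls of $\balls_\sigma$, definition \eqref{degree} gives (a). For a $1$-Lipschitz function $\varphi$ we have
\[
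 \Big|\int_S\varphi\,\Omega-\sum_{B\in\balls_r}d_B\varphi(x_B)\Big|
 \leq\sum_{B\in\balls_r}\int_B|\varphi-\varphi(x_B)|\,|\Omega|\leq CrM .
\]
Together with \eqref{Omega} and $\eps\leq r$, this proves (c).

Let $s_B$ denote the radius of $B$. The ratio $s_B/r$ is constant during growth. A merged ball of nonzero degree is at least as large as one of its constituents of nonzero degree. Consequently,
\begin{equation}\label{radius}
 \eps r/\sigma\leq s_B\leq r\qquad\text{for all }B\in\balls_r\text{ with }d_B\neq0 .
\end{equation}

\emph{Step 4 (Energy):}
Let $B\in\balls_r$ have radius $s$ and degree $d_B\neq0$. On $\partial B$ we have $\rho>\frac12$, and hence $\rho^{-2}\leq1+4|1-\rho^2|$. Two applications of Young's inequality give
\[
 a\geq\frac{|\alpha|}s-\frac1{2s^2\rho^2}+\frac{(1-\rho^2)^2}{8\eps^2}
 \geq\frac{|\alpha|}s-\frac1{2s^2}-\frac{8\eps^2}{s^4}.
\]
By \eqref{degree}, $\int_{\partial B}|\alpha|\,\di\haus^1_g\geq2\pi|d_B|-Cs^2$. Using $|d_B|\geq1$ and \eqref{radius}, we obtain
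\[
 s\int_{\partial B}a\,\di\haus^1_g
 \geq2\pi|d_B|-\pi-Cs^2-C\frac{\eps^2}{s^2}
 \geq\pi|d_B|\Big(1-Cr^2-C\frac{\sigma^2}{r^2}\Big).
\]

Now fix $B'\in\balls_r$. Between mergings, the radii of the balls of $\balls_t$ satisfy $\di s_B/\di t=s_B/t$, and the annuli swept out do not overlap. By (a), the absolute degrees of the balls of $\balls_t$ inside $B'$ add up to at least $|d_{B'}|$. Since $a\geq0$, we conclude that
\begin{align*}
 \int_{B'}a\vol
 &\geq\int_\sigma^r\sum_{B\in\balls_t,\,B\subset B'}\Big(s_B\int_{\partial B}a\,\di\haus^1_g\Big)\frac{\di t}t\\
 &\geq\pi|d_{B'}|\int_\sigma^r\Big(1-Ct^2-C\frac{\sigma^2}{t^2}\Big)_+\frac{\di t}t
 \geq\pi|d_{B'}|\Big(\log\frac r\sigma-C\Big).
\end{align*}
This is (b).
\end{proof}

\end{document}
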